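\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{hypstar}{Hypothesis \ref{H1}*}
\newtheorem*{thmstar}{Theorem \ref{main}*}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}

\title{A real-variable proof of Fiorilli's theorem on the first term of a progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

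\begin{document}

\begin{abstract}
Fiorilli determined how a fixed integer $a$ biases the distribution of an arithmetic sequence in the progressions $a \bmod q$, on average over large $q$. We give a short proof of his theorem, in both its full and its dyadic form. A factorization of measures and Stirling's formula replace the contour integrals, and all cases are treated at once. The proof needs a weaker hypothesis on the local densities and gives a slightly sharper relative error. We also correct the statement in a degenerate case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $a\neq0$, and consider the terms up to $x$ of an arithmetic sequence in the progressions $a\bmod q$, on average over $q\le x/M$. For the primes, Fiorilli \cite{Fprimes} found a bias which depends on the factorization of $a$ and survives the removal of the term $n=a$. In \cite{F} he proved a general theorem of this kind. The normalized bias is a constant multiple of $(\log M)^z/\Gamma(z+1)$, where $z$ depends on the sequence and on $a$. Later work treats friable integers \cite{BF} and, for the primes, larger values of $M$ \cite{DF}. We know of no other proof of the general theorem.

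The proof in \cite{F} switches divisors and then evaluates a Mellin integral. The evaluation takes eleven auxiliary statements. It uses bounds for all derivatives of an Euler product in a vertical strip, convexity and zero-free region estimates for $\zeta(s)$, and Hankel's formula, and it separates four cases according to the value of $z$.

We argue on the real line. Let $\Delta$ be the remainder term in the sum of the local densities. Divisor switching identifies the bias with $-\int_0^M\Delta(y)\,dy$. As a function of $\log M$, this integral is the convolution of a smoothed step with three measures. Two of them only change the height of the step. The distribution function of the third is a Poisson average of the binomial coefficients $\binom{n+z}{n}$, so Stirling's formula produces $(\log M)^z/\Gamma(z+1)$ for every $z$, including those for which it vanishes. The only substantial theorem we quote is the prime number theorem. No lemma of \cite{F} is assumed.

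One point of the statement needs care. The hypotheses of \cite{F} involve a function $\LL(x)$, typically a power of $\log x$. If $\LL$ has enormous jumps, the theorem as printed can fail (Theorem \ref{counter}). We allow every $\LL$ and carry one more error term. That term is absorbed by the others when $\LL$ has no such jumps, and we then obtain Fiorilli's formula itself. All references to \cite{F} are to the arXiv version of April 2011.

Section \ref{examples} gives two examples. Section \ref{hyps} sets out the hypotheses, and Section \ref{result} states the theorem. The whole proof is in Section \ref{proof}. Section \ref{further} is needed only for the counterexample.

\subsection{Acknowledgements of earlier work}
Divisor switching is the technique of Hooley and Montgomery (see \cite{H}), and its use for this problem is Fiorilli's. The convolution \eqref{w} is classical, and a form of it gives a secondary estimate in \cite[Lemma 5.12]{F}. Exponentiating a measure on the primes, and comparing it with a continuous one, is a standard device for Beurling numbers; see Diamond \cite{D} and Diamond and Zhang \cite{DZ}. Lemma \ref{exp} is an easy estimate of that type, and we claim no novelty for its idea. Mean values of multiplicative functions under comparable assumptions are treated by Granville and Koukoulopoulos \cite{GK}, through Perron's formula, and by Ramar\'e, Sedunova and Sharma \cite{RSS}, through a differential equation. We do not use their theorems.

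\section{Examples}\label{examples}

Throughout, $\ba(n)\geq0$ for $n\geq1$, not all terms being zero, and $\ba(n):=0$ for $n<0$. Implied constants may depend on the sequence, on $a$ and on the data in the hypotheses. The variable $x$ is sufficiently large, and an estimate involving the exponent $A$ is asserted for every $A>0$.

\begin{definition}
We write
\[
\A(x):=\sum_{1\le n\le x}\ba(n),\qquad
\A(x;q,a):=\sum_{\substack{1\le n\le x\\ n\equiv a\bmod q}}\ba(n),\qquad
\A^*(x;q,a):=\sum_{\substack{|a|<n\le x\\ n\equiv a\bmod q}}\ba(n).
\]
\end{definition}

\subsection{Primes}
For $\ba=\Lambda$, the hypotheses below are verified in \cite[Section 6]{F}, with $\LL$ any power of $\log x$. If $M\to\infty$ and $M\le\LL(x)$, Theorem \ref{main} says that
\[
\frac{M}{\psi(x)}\sum_{q\le x/M}\Big(\psi(x;q,a)-\Lambda(a)-\one_{(q,a)=1}\frac{\psi(x)}{\phi(q)}\Big)
\quad\text{is}\quad
\begin{cases}
\sim-\frac12\log M&\text{if }a=\pm1,\\
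\sim-\frac12(1-\frac1p)\log p&\text{if }a=\pm p^e,\\
O_A(\log^{-A}M)&\text{otherwise.}
\end{cases}
\]
For this particular sequence, sharper error terms are known \cite{Fprimes,DF}.

\subsection{A perturbation of the odd numbers}
The second example explains the additional error term in our statements.

\begin{theorem}\label{counter}
There are a bounded sequence supported on the odd integers and a function $\LL$ which satisfy all the hypotheses of \cite{F} with $a=2$, and which have the following property. The average $\mu_\K(2,M)$ is zero, but along a sequence $x\to\infty$, with $M=\LL(x)$, the left sides of \eqref{full} and \eqref{dyadic} have absolute value $\asymp \A(x)/(M\log^2M)$.
\end{theorem}

\section{Definitions and Hypotheses}\label{hyps}

\subsection{Arithmetic sequences}
The framework is that of the main theorem of \cite{F}, in which the set of bad primes is empty. We are given a multiplicative function $\h\geq0$, where $\h(d)/d$ represents the share of the sequence carried by the multiples of $d$. For each prime $p$, let $f=f_p\geq0$ be such that $p^f\parallel a$, and put
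\[
\theta_p:=\frac{\h(p^f)-\h(p^{f+1})/p}{1-1/p}.
\]
The expected share of the progression $a\bmod q$ is the multiplicative function $\g(q)$ given by
\begin{equation}\label{g}
p^e\g(p^e):=\begin{cases}\h(p^e)&\text{if }e\le f,\\ \theta_p&\text{if }e>f.\end{cases}
\end{equation}
In \cite{F} it is denoted by $\g_a(q)=\mathbf f_a(q)/(q\gamma(q))$.

\subsection{Hypotheses}
Let $\delta>0$ be fixed, and let $\LL:[0,\infty)\to[1,\infty)$ be smooth, increasing and unbounded.

\begin{hypothesis}\label{H1}
For some function $\R(x)$ with $\LL(x)^{1+\delta}\le\R(x)\le\sqrt x$, the bound
\begin{equation}\label{BV}
\sum_{q\le Q}\max_{y\le x}\big|\A(y;q,a)-\g(q)\A(y)\big|\ll\frac{\A(x)}{\LL(x)^{1+\delta}}
\end{equation}
holds with $Q=2\R(x)$.
\end{hypothesis}

\begin{hypstar}
The bound \eqref{BV} holds with $Q=2\LL(x)$.
\end{hypstar}

\begin{hypothesis}\label{H2}
Uniformly for $1/\LL(x)\le t\le1$ and $n\le x$,
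\[
\A(tx)-t\A(x)\ll\frac{\A(x)}{\LL(x)^{1+\delta}},\qquad \ba(n)\ll\frac{\A(x)}{\LL(x)^{1+\delta}}.
\]
\end{hypothesis}

\begin{hypothesis}\label{H3}
We have $\h(p)<p$ and $\h(p)\ll_\epsilon p^\epsilon$. For some real $\K\geq0$ and every integer $n\geq1$, the sums $\sum_{p\le y}(\h(p)-\K)(\log p)^n/p$ are bounded in $y$.
\end{hypothesis}

By partial summation, Hypothesis \ref{H3} gives
\begin{equation}\label{tail}
\sum_{p>y}\frac{\h(p)-\K}{p}\ll_A(\log y)^{-A}\qquad(y\geq2).
\end{equation}

\begin{hypothesis}\label{H4}
For the function $\R$ of Hypothesis \ref{H1},
\[
\sum_{q\le x/\R(x)}\big(\A^*(x;q,a)-\g(q)\A(x)\big)\ll\frac{\A(x)}{\LL(x)^{1+\delta}}.
\]
\end{hypothesis}

\begin{remark}
Each hypothesis is implied by the one with the same number in \cite{F}. Hypothesis 3.3 of \cite{F} also requires bounds for the sums twisted by $p^{-it}$, for all real $t$. We have no need of these.
\end{remark}

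\subsection{The formula for the average}

\begin{definition}
Let $\omega_\h(a)$ be the number of primes with $\theta_p=0$; all of them divide $a$, since $\h(p)<p$. Put $z:=1-\K-\omega_\h(a)$ and
\[
c_p:=\begin{cases}\theta_p&\text{if }\theta_p\neq0,\\ (1+\h(p)+\dots+\h(p^f))\log p&\text{if }\theta_p=0,\end{cases}
\qquad
\mathfrak S:=\prod_pc_p\Big(1-\frac1p\Big)^{1-\K}.
\]
We define
\[
\mu_\K(a,M):=-\frac{\mathfrak S}{2}\,\frac{(\log M)^z}{\Gamma(z+1)}.
\]
\end{definition}

This is Definition 3.6 of \cite{F}, with its two products merged. For $p\nmid a$,
\begin{equation}\label{logfactor}
\log\Big(\theta_p\Big(1-\frac1p\Big)^{1-\K}\Big)=\frac{\K-\h(p)}{p}+O(p^{-3/2}),
\end{equation}
so $\mathfrak S$ converges to a non-zero limit by \eqref{tail}. Thus $\mu_\K(a,M)$ vanishes exactly when $z$ is a negative integer.

\section{Main result}\label{result}

Put
\[
\J(x):=\frac{\A(x)}{\LL(x)\sqrt{\LL(x/\LL(x))}}.
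\]

\begin{theorem}\label{main}
Under Hypotheses \ref{H1}, \ref{H2}, \ref{H3} and \ref{H4}, uniformly for $3\le M\le\LL(x)$,
\begin{multline}\label{full}
\sum_{q\le x/M}\big(\A(x;q,a)-\ba(a)-\g(q)\A(x)\big)\\
=\frac{\A(x)}{M}\bigg(\mu_\K(a,M)\Big(1+O\Big(\frac1{\log M}\Big)\Big)+O_A\Big(\frac1{\log^AM}\Big)\bigg)+O(\J(x)).
\end{multline}
The term $O(\J(x))$ may be deleted if any one of the following holds:
\begin{enumerate}
\item[(i)] $\LL(x/\LL(x))\gg_A(\log\LL(x))^A$, as is the case for powers of $\log x$ and for $x^\lambda$, $0<\lambda<1$;
\item[(ii)] $M\le\LL(x)^{1-\epsilon}$ for a fixed $\epsilon>0$;
\item[(iii)] the first estimate of Hypothesis \ref{H2} holds for all $0<t\le1$.
\end{enumerate}
\end{theorem}

\begin{thmstar}
Under Hypotheses \ref{H1}*, \ref{H2} and \ref{H3}, uniformly for $3\le M\le\LL(x)$,
\begin{multline}\label{dyadic}
\sum_{x/2M<q\le x/M}\big(\A(x;q,a)-\ba(a)-\g(q)\A(x)\big)\\
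=\frac{\A(x)}{2M}\bigg(\mu_\K(a,M)\Big(1+O\Big(\frac1{\log M}\Big)\Big)+O_A\Big(\frac1{\log^AM}\Big)\bigg)+O(\J(x)).
\end{multline}
Again $O(\J(x))$ may be deleted under any one of \textup{(i)--(iii)}.
\end{thmstar}

\begin{remark}
Without the last term, these are Theorems 4.1 and 4.1* of \cite{F}. There $M\to\infty$, and our $O(1/\log M)$ is stated as $o(1)$ and proved as $O(\log\log M/\log M)$. Since $\J(x)=o(\A(x)/M)$, we also recover those statements for every $\LL$ when $z\geq0$.
\end{remark}

\begin{remark}
By Theorem \ref{counter}, the last term cannot be deleted in general. The proof in \cite{F} applies Hypothesis \ref{H2} at $t=r/\R(x)$ and at $t=1/(2M)$, which may lie below $1/\LL(x)$. Condition (iii) is the reading of the hypothesis that permits this.
\end{remark}

\section{Proof of the main result}\label{proof}

\subsection{An estimate for the main sum}
In this subsection we assume only Hypothesis \ref{H3}. Define the multiplicative function $w$ by
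\begin{equation}\label{w}
r\g(r)=\sum_{d\mid r}w(d).
\end{equation}
By \eqref{g}, the Euler factors of its Dirichlet series are the polynomials
\begin{equation}\label{Fp}
F_p(s)=(1-p^{-s})\sum_{e=0}^f\h(p^e)p^{-es}+\theta_p\,p^{-(f+1)s}.
\end{equation}
For $p\nmid a$ this is $1+w(p)p^{-s}$, where $w(p)=\theta_p-1=(1-\h(p))/(p-1)\ll_\epsilon p^{\epsilon-1}$. Hence $\sum_d|w(d)|d^{-s}<\infty$ for every $s>0$.

For $y>0$ let $\eta(y):=\sum_{m\le y}1/m-\log y-\gamma$, where $\gamma$ is Euler's constant. From \eqref{w},
\begin{equation}\label{G}
G(y):=\sum_{r\le y}\g(r)=C_1\log y+C_2+\Delta(y),\qquad\text{where}\quad \Delta(y):=\sum_{d\geq1}\frac{w(d)}{d}\,\eta\Big(\frac yd\Big),
\end{equation}
with $C_1=\sum_dw(d)/d$ and $C_2=\sum_dw(d)(\gamma-\log d)/d$. Let $0<\sigma<1$. On all of $(0,\infty)$ we have $\eta(y)\ll_\sigma y^{-\sigma}$, and also $\sum_{m\le y}m^{\sigma-1}\ll_\sigma y^\sigma$. Summing these bounds over $d$ gives
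\begin{equation}\label{easy}
\Delta(y)\ll_\sigma y^{-\sigma},\qquad \sum_{r\le y}|\g(r)|\,r^\sigma\ll_\sigma y^\sigma\qquad(y>0).
\end{equation}

\begin{proposition}\label{mean}
For $M\geq3$,
\[
\int_0^M\Delta(y)\,dy=-\mu_\K(a,M)\Big(1+O\Big(\frac1{\log M}\Big)\Big)+O_A\Big(\frac1{\log^AM}\Big).
\]
\end{proposition}

We work with signed measures $\nu$ on $[0,\infty)$ whose Laplace transform $\widehat\nu(s)=\int e^{-sv}d\nu(v)$ converges absolutely for all $s>0$. The transform determines the measure and turns convolution into multiplication. In particular $\exp\nu:=\sum_{n\geq0}\nu^{*n}/n!$ has transform $\exp\widehat\nu(s)$. We write $\delta_v$ for the unit mass at $v$, and $(\varphi*\nu)(u):=\int\varphi(u-v)\,d\nu(v)$.

Call a measurable function $\varphi:\mathbb R\to\mathbb R$ a \emph{step of height $c$} if
\[
\varphi(u)=c\,\one_{u\geq0}+O_A\big((1+|u|)^{-A}\big).
\]

\subsubsection{Two convolution lemmas}

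\begin{lemma}\label{exp}
Suppose that $|\nu|([0,u])\le C\log(u+2)$ and $\nu([0,u])=m+O_A((1+u)^{-A})$ for $u\geq0$. If $\varphi$ is a Lipschitz step of height $c$, then $\varphi*\exp\nu$ is a step of height $ce^m$.
\end{lemma}

\begin{proof}
Put $\rho:=\exp\nu$, so that $|\rho|([0,u])\le(u+2)^C$. We first show that
\begin{equation}\label{rho}
\rho([0,u])=e^m+O_A(u^{-A})\qquad(u\geq1).
\end{equation}
For $n\geq1$, the difference $\nu([0,u])^n-\nu^{*n}([0,u])$ is the $\nu^{\otimes n}$-measure of the set of points of $[0,u]^n$ with $v_1+\dots+v_n>u$. Partition this set according to the least $i$ with $v_i>u/n$. When the other coordinates are fixed, $v_i$ runs through an interval contained in $(u/n,u]$, and such an interval has $\nu$-measure $O_A((n/u)^A)$. Since $n^A\ll_A2^{n-1}$, it follows that
\[
e^{\nu([0,u])}-\rho([0,u])\ll_A\sum_{n\geq1}\frac{n}{n!}\Big(\frac nu\Big)^A\big(C\log(u+2)\big)^{n-1}\ll_Au^{2C-A}.
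\]
As $A$ is arbitrary, \eqref{rho} follows.

The function $\varphi*\rho$ is locally bounded, so let $U:=|u|/2\geq1$. For $v\in[0,U]$ we have $\varphi(u-v)=c\,\one_{u\geq0}+O_A(U^{-A})$. By \eqref{rho}, this range contributes $ce^m\one_{u\geq0}+O_A(U^{C-A})$ to $(\varphi*\rho)(u)$. On $(U,\infty)$ we integrate by parts against $\rho([0,v])-e^m$. Since $\varphi$ and $\varphi'$ are bounded, this range contributes $O_A(U^{1-A})$.
\end{proof}

\begin{lemma}\label{model}
For each real $z\le1$ there is a measure $\beta$ with $\widehat\beta(s)=(1+1/s)^z$. If $\varphi$ is a step of height $c$, then
\[
(\varphi*\beta)(u)=\frac{u^z}{\Gamma(z+1)}\big(c+O(1/u)\big)+O_A(u^{-A})\qquad(u\geq1).
\]
\end{lemma}

\begin{proof}
Put
\[
b_n:=\binom{n+z}{n},\qquad B(u):=e^{-u}\sum_{n\geq0}b_n\frac{u^n}{n!},\qquad \beta:=\delta_0+B'(v)\,dv.
\]
By Stirling's formula, for large $n$,
\begin{equation}\label{stirling}
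b_n=\frac{n^z}{\Gamma(z+1)}\big(1+O(1/n)\big).
\end{equation}
This includes the negative integers $z$, for which both sides are zero. We have $\beta([0,u])=B(u)$, so the binomial series gives
\[
\widehat\beta(s)=s\sum_{n\geq0}\frac{b_n}{(s+1)^{n+1}}=\frac s{s+1}\Big(1-\frac1{s+1}\Big)^{-z-1}=\Big(1+\frac1s\Big)^z.
\]

If $N$ is a Poisson variable of mean $u$, then $B(u)=\mathbb E\,b_N$ and $B'(u)=\mathbb E(b_{N+1}-b_N)=z\,\mathbb E\big(b_N/(N+1)\big)$. The values $N\notin[u/2,2u]$ contribute an exponentially small amount. For the other values,
\[
N^z=u^z\Big(1+z\,\frac{N-u}{u}+O\Big(\frac{(N-u)^2}{u^2}\Big)\Big).
\]
Since $N$ has mean and variance $u$, \eqref{stirling} gives, for $u\geq1/2$,
\[
B(u)=\frac{u^z}{\Gamma(z+1)}\big(1+O(1/u)\big)+O_A(u^{-A}),\qquad B'(u)\ll_A\frac{u^{z-1}}{|\Gamma(z+1)|}+u^{-A}.
\]
In particular $B'$ is bounded. The lemma now follows from
\[
(\varphi*\beta)(u)-cB(u)\ll_A\int\frac{d|\beta|(v)}{(1+|u-v|)^{A+2}}\ll_Au^{-A}+\sup_{v\geq u/2}|B'(v)|.\qedhere
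\]
\end{proof}

\subsubsection{The value of $\mu_\K(a,M)$}

\begin{lemma}\label{factor}
The measure $W:=\sum_dw(d)\delta_{\log d}$ factors as $W=\alpha*(\exp\nu)*\beta$. Here $\alpha$ is finite and compactly supported, $\nu$ satisfies the assumptions of Lemma \ref{exp}, and $\beta$ is the measure of Lemma \ref{model} with $z=1-\K-\omega_\h(a)$. Moreover $\widehat\alpha(0)e^m=\mathfrak S$.
\end{lemma}

\begin{proof}
Fix $P\geq|a|$ such that $|w(p)|\le p^{-3/4}$ for $p>P$. By \eqref{Fp}, each $F_p$ is the transform of a finite combination of point masses, of total mass $\theta_p$. If $\theta_p=0$, then $F_p$ has the factor $1-p^{-s}$. The function $(1+1/s)(1-p^{-s})$ is the transform of $\delta_0-\delta_{\log p}+\one_{[0,\log p]}(v)\,dv$, which has mass $\log p$. Hence there is a finite, compactly supported $\alpha$ with
\[
\widehat\alpha(s)=\Big(1+\frac1s\Big)^{\omega_\h(a)}\prod_{p\le P}F_p(s),\qquad\widehat\alpha(0)=\prod_{p\le P}c_p.
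\]
Let $\lambda$ have density $(1-e^{-v})/v$. Then $\widehat\lambda(s)=\log(1+1/s)$, and $\lambda([0,u])=\log u+\gamma+O(e^{-u})$ for $u\geq1$. Put
\[
\nu:=\sum_{p>P}\sum_{j\geq1}\frac{(-1)^{j-1}w(p)^j}{j}\,\delta_{j\log p}-(1-\K)\lambda.
\]
Then $\exp\widehat\nu(s)=(1+1/s)^{\K-1}\prod_{p>P}F_p(s)$, and the factorization follows on comparing transforms.

It remains to estimate $\nu$. Since $\h\geq0$, we have $|w(p)|\le2(1+\h(p))/p$ for $p>P$, so \eqref{tail} gives $|\nu|([0,u])\ll\log(u+2)$. Mertens' formula, with the remainder supplied by the prime number theorem \cite[Theorems 2.7 and 6.9]{MV}, states that
\[
-\sum_{p\le e^u}\log\Big(1-\frac1p\Big)=\log u+\gamma+O_A(u^{-A})\qquad(u\geq1).
\]
The terms of $\nu$ with $j\geq2$ and $p^j>e^u$ have total variation $O(e^{-u/8})$, and $1+w(p)=\theta_p$. Therefore, for large $u$,
\[
\nu([0,u])=(1-\K)\sum_{p\le P}\log\Big(1-\frac1p\Big)+\sum_{P<p\le e^u}\log\Big(\theta_p\Big(1-\frac1p\Big)^{1-\K}\Big)+O_A(u^{-A}).
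\]
By \eqref{logfactor} and \eqref{tail}, completing the last sum costs $O_A(u^{-A})$. The resulting constant $m$ satisfies $\widehat\alpha(0)e^m=\mathfrak S$.
\end{proof}

\subsubsection{Proof of Proposition \ref{mean}}

\begin{proof}
Put $\varphi(u):=\int_0^{e^u}\eta(y)\,dy$. Its derivative $e^u\eta(e^u)$ is bounded. Direct integration and Euler's summation formula give
\[
\int_0^y\eta(t)\,dt=y\eta(y)+\{y\}\quad(y>0),\qquad \eta(y)=\frac{1/2-\{y\}}{y}+O(y^{-2})\quad(y\geq1).
\]
Hence $\varphi(u)=\frac12\one_{u\geq0}+O(e^{-|u|/2})$, and $\varphi$ is a Lipschitz step of height $\frac12$. With $u=\log M$, \eqref{G} and Lemma \ref{factor} give
\[
\int_0^M\Delta(y)\,dy=\sum_dw(d)\,\varphi(u-\log d)=\big(((\varphi*\alpha)*\exp\nu)*\beta\big)(u).
\]
The rearrangements are absolutely convergent, because $\varphi(u)\ll e^{u/2}$ on $\mathbb R$. As $\alpha$ has compact support, $\varphi*\alpha$ is a Lipschitz step of height $\widehat\alpha(0)/2$. By Lemma \ref{exp}, its convolution with $\exp\nu$ is a step of height $\mathfrak S/2$. Lemma \ref{model} completes the proof.
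\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{main}*}
We now assume Hypothesis \ref{H2} as well. Write $L:=\LL(x)$ and $E:=\A(x)/L^{1+\delta}$, where $\delta>0$ may be decreased finitely many times. Put
\[
D(T):=\sum_{q\le x/T}\big(\A^*(x;q,a)-\g(q)\A(x)\big).
\]
The left sides of \eqref{full} and \eqref{dyadic} are $D(M)+O(1)$ and $D(M)-D(2M)+O(1)$, since each $n\le|a|$ other than $a$ lies in only finitely many of the progressions. Also $1\ll E$, by Hypothesis \ref{H2} applied to a fixed non-zero term $\ba(n)$.

Let $0<\sigma<1$. Hypothesis \ref{H2} gives $\A(y/2)\le2^{-\sigma}\A(y)$ for all large $y$. Iterating this gives the first of the bounds
\begin{equation}\label{growth}
\A(ty)\ll_\sigma t^\sigma\A(y)\quad(0<t\le1),\qquad \sum_{n\le x}\ba(n)\Big(\frac xn\Big)^\sigma\ll_\sigma\A(x).
\end{equation}
The second follows from the first, taken with a larger $\sigma$, by dyadic summation.

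\begin{lemma}\label{switch}
Suppose that $T\geq1$, that $x/T\gg L^{1+\delta}$, and that \eqref{BV} holds with $Q=T$. Then
\[
D(T)=\mathcal C(x)-\sum_{n\le x}\ba(n)\,\Delta\Big(\frac{Tn}{x}\Big)+O(E),
\]
where $\mathcal C(x):=\sum_{q\geq1}\A^*(x;q,a)-\sum_{n\le x}\ba(n)(C_1\log n+2C_2)$ does not depend on $T$.
\end{lemma}

\begin{proof}
Write $n=a+qr$. Since $x/T>2|a|$,
\[
S:=\sum_{q>x/T}\A^*(x;q,a)=\sum_{r\geq1}\ \sum_{\substack{a+rx/T<n\le x\\ n\equiv a\bmod r}}\ba(n).
\]
At most one $r>T$ occurs, and it involves at most $|a|$ values of $n$, so it contributes $O(E)$. For $r\le T$ we apply \eqref{BV} at both ends of the range of $n$, obtaining
\[
S=\sum_{r\le T}\g(r)\sum_{a+rx/T<n\le x}\ba(n)+O(E).
\]
Replacing the inner range by $rx/T\le n\le x$ affects $O(1)$ terms, each with $n\le\min(x,2rx/T)$. By Hypothesis \ref{H2} and \eqref{growth}, each of these terms is
\[
\ll\min\big(E,(r/T)^{1/2}\A(x)\big)\le E^{1-2\epsilon}\A(x)^{2\epsilon}(r/T)^\epsilon.
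\]
For small $\epsilon$, \eqref{easy} shows that the total error is $O(E)$, with a smaller $\delta$. Thus $S=\sum_{n\le x}\ba(n)G(Tn/x)+O(E)$, and
\[
D(T)=\sum_{q\geq1}\A^*(x;q,a)-\sum_{n\le x}\ba(n)\big(G(Tn/x)+G(x/T)\big)+O(E).
\]
Now insert \eqref{G}. The two logarithms add up to $\log n$. Finally $\A(x)\Delta(x/T)\ll E$, by \eqref{easy} with $\sigma$ close to $1$.
\end{proof}

\begin{lemma}\label{average}
For $1\le T\le2L$,
\[
\sum_{n\le x}\ba(n)\,\Delta\Big(\frac{Tn}{x}\Big)=\frac{\A(x)}{T}\int_0^T\Delta(y)\,dy+O(E+\J(x)).
\]
Under condition \textup{(iii)} the error is $O(E)$.
\end{lemma}

\begin{proof}
Put $V_x(t):=\A(tx)-t\A(x)$, so that $V_x(0)=V_x(1)=0$. By \eqref{G} and partial summation, the error is
\begin{equation}\label{parts}
\int_{(0,1]}\Delta(Tt)\,dV_x(t)=C_1\int_0^1V_x(t)\frac{dt}{t}-\sum_{r\le T}\g(r)\,V_x\Big(\frac rT-0\Big).
\end{equation}
For $t\geq1/L$ we have $V_x(t)\ll E$. By \eqref{easy}, that range contributes $O_\epsilon(EL^\epsilon)$, which is acceptable.

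For the remaining range put $y:=x/L$. This tends to infinity, because summing the bound for $\ba(n)$ gives $L^{1+\delta}\ll x$. For all $0<t\le1$ we have $V_y(t)\ll\A(y)/\LL(y)$, by Hypothesis \ref{H2} when $t\geq1/\LL(y)$ and by the monotonicity of $\A$ otherwise. Also $V_y(t)\ll t^{1/2}\A(y)$ by \eqref{growth}, and $\A(y)\ll\A(x)/L$. Taking the geometric mean of the two bounds, we get
\[
V_x(t/L)=V_y(t)+tV_x(1/L)\ll t^{1/4}\big(\J(x)+E\big)\qquad(0<t\le1).
\]
This bounds the rest of the integral in \eqref{parts}, and the remaining terms of the sum, which have $r\le2$.

Under (iii) we have $V_x(t)\ll\min(E,t^{1/2}\A(x))\le E^{1-2\epsilon}\A(x)^{2\epsilon}t^\epsilon$ throughout $(0,1]$. So \eqref{parts} is $O(E)$, with a smaller $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{switch} applies to $T=M$ and to $T=\R(x)$, since $x/T\geq\sqrt x\geq L^{1+\delta}$ in both cases. By \eqref{easy} and \eqref{growth}, with $\sigma$ close to $1$,
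\[
\sum_{n\le x}\ba(n)\,\Delta\Big(\frac{\R(x)n}{x}\Big)\ll\R(x)^{-\sigma}\A(x)\ll E.
\]
Hypothesis \ref{H4} says that $D(\R(x))\ll E$, so $\mathcal C(x)\ll E$. Taking $T=M$ and using Lemma \ref{average}, we get
\[
D(M)=-\frac{\A(x)}{M}\int_0^M\Delta(y)\,dy+O(E+\J(x)).
\]
Since $E\ll_A\A(x)/(M\log^AM)$, Proposition \ref{mean} gives \eqref{full}. Under (i) or (ii), $\J(x)$ satisfies the same bound as $E$. Under (iii) it does not appear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}*]
We first check that $x/L\gg L^{1+\delta}$, which is not assumed here. Let $q\in(L,2L]$ be prime, so that $\g(q)\sim1/q$, and let $m_q$ be the corresponding term of \eqref{BV}. The jump at $y=n$ shows that $\ba(n)\ll m_q$ whenever $n\le x$ and $n\equiv a\bmod q$. Hence
\[
\A(x)/L\ll m_q+\A(x;q,a)\ll m_q\,(1+x/L).
\]
Summing over these primes and using Hypothesis \ref{H1}*, we get $x+L\gg L^{2+\delta}/\log L$. This proves the claim, with a smaller $\delta$.

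Lemmas \ref{switch} and \ref{average} now apply to $T=M$ and to $T=2M$. The term $\mathcal C(x)$ cancels, leaving
\[
D(M)-D(2M)=\frac{\A(x)}{2M}\bigg(\int_0^{2M}\Delta(y)\,dy-2\int_0^M\Delta(y)\,dy\bigg)+O(E+\J(x)).
\]
Since $\mu_\K(a,2M)=\mu_\K(a,M)(1+O(1/\log M))$, Proposition \ref{mean} gives \eqref{dyadic}. Conditions (i)--(iii) are handled as before.
\end{proof}

\section{Further Proofs}\label{further}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\ell_1:=10$, $\ell_{j+1}:=e^{\ell_j}$, $y_j:=\ell_{j+1}^4$ and $x_j:=\ell_{j+1}^5$. Choose $\LL$ smooth and increasing, with $\LL(x_j)=\ell_{j+1}$ and $\LL(x_{j+1}-1)=\ell_{j+1}+1$. Put
\[
\chi:=\one_{(1/4,1/2]}-\one_{(1/2,3/4]},\qquad \xi(t):=1+\sum_{j\geq1}\frac{\chi(t/y_j)}{\ell_j^2},\qquad \ba(n):=\xi(n)\one_{2\nmid n}.
\]
Take $\h(d)=\one_{2\nmid d}$ and $\K=1$. Then $\h(p)=\K$ for odd $p$, so Hypothesis 3.3 of \cite{F} holds. For $a=2$ we have $\g(q)=\one_{2\nmid q}/q$, $C_1=\frac12$ and $z=-1$. In particular $\mu_1(2,M)=0$.

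Since $\xi$ has bounded variation, $\A(y;q,a)=\frac12\g_a(q)\int_0^y\xi+O(1)$, uniformly in $y$, $q$ and $a$. As $\LL(x)\ll x^{1/5}$, Hypotheses \ref{H1} and \ref{H4} hold with $\R(x)=\sqrt x$ and $\delta=1$.

Next let $x_i-1\le x\le x_{i+1}-1$ and $x/\LL(x)\le y\le x+2$. Then $y\geq\frac34y_i$, so the terms of $\xi$ with $j\le i$ have integral zero over $[0,y]$. The terms with $j>i$ have total size $O(\LL(x)^{-2})$. Hence $\A(y)=y/2+O(x/\LL(x)^2)$, which gives Hypothesis \ref{H2} in the range required in \cite{F}.

Now take $x=x_j$ and $M=\ell_{j+1}$, so that $x/M=y_j$ and $\log M=\ell_j$. As in the proof of Theorem \ref{main}, for $T=M$ and $T=2M$ we have $D(T)=-\sum_{n\le x}\ba(n)\Delta(Tn/x)+O(E)$. We split this sum according to the terms of $\xi$.

The unperturbed odd numbers satisfy (iii), so they contribute $O_A(x/(M\log^AM))$, by Lemma \ref{average} and Proposition \ref{mean}. The terms of index less than $j$ contribute $O(y_{j-1}\log x)=O(\log^5M)$, and those of larger index vanish for $n\le x$. The term of index $j$ gives a Riemann sum, and therefore
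\[
D(T)=-\frac{x}{2M\log^2M}\bigg(\int_0^1\chi(t)\,\Delta\Big(\frac{Tt}{M}\Big)dt+o(1)\bigg).
\]
On $(0,1)$ the function $\Delta(t)=-\frac12\log t-C_2$ is strictly decreasing, so $\int\chi\Delta>0$. On the same interval $\Delta(2t)-\Delta(t)=\one_{t\geq1/2}-\frac12\log2$, whose integral against $\chi$ is $-\frac14$. Thus $|D(M)|$ and $|D(M)-D(2M)|$ are both $\asymp x/(M\log^2M)$.
\end{proof}

\end{document}
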